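\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Highly Connected Partitions of Graphs:\\ A Counterexample to a Conjecture of Thomassen}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An {\em $(s,t)$-partition} of a graph splits its vertices into two parts that induce an $s$-connected and a $t$-connected subgraph. Thomassen conjectured in 1983 that every $(s+t+1)$-connected graph has an $(s,t)$-partition. We disprove this with an explicit $779$-connected graph in which every two $389$-connected subgraphs meet. No additive constant repairs the conjecture. For large $s=t$, connectivity $s+t+c\sqrt{t}$ does not suffice, and for all large $s,t$ of bounded ratio, connectivity $s+t+ct^{1/4}$ does not suffice. We also show that the analogous bound for minimum outdegree in digraphs fails by a constant factor.
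\end{abstract}

\section{Introduction}

By a theorem of Stiebitz~\cite{Stiebitz}, every graph of minimum degree at least $s+t+1$ can be split into two parts of minimum degree at least $s$ and $t$. This had been conjectured by Thomassen~\cite{Thomassen} in 1983, together with the same statement for connectivity. Let $f(s,t)$ be the least integer such that every $f(s,t)$-connected graph has an {\em $(s,t)$-partition}, that is, a partition of its vertices into two parts that induce an $s$-connected and a $t$-connected subgraph. The complete graph on $s+t+1$ vertices shows that $f(s,t)\ge s+t+1$, and Thomassen's conjecture is that equality always holds. In this paper we show that the conjecture is false.

The degree problem is closely tied to {\em internal partitions}, in which no vertex has a majority of its neighbors on the other side. For regular graphs, these ask for slightly more than Stiebitz's theorem gives. Ban and Linial~\cite{BanLinial} showed that large $6$-regular graphs have internal partitions, and Lin and Zeng~\cite{LinZeng} did the same for degrees $5$ and $8$. Ban and Linial also constructed dense regular graphs with no internal partition. By Stiebitz's theorem, such examples can miss their target by only a bounded number of edges at each vertex. We will see that there is no such bound once the cohesion of a part is measured by its connectivity.

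That $f(s,t)$ is finite was proved by Thomassen~\cite{Thomassen} and, independently, by Szegedy (see~\cite{Hajnal}). Hajnal~\cite{Hajnal} showed that $f(s,t)\le 4s+4t-13$ for $s,t\ge3$. The approach is to split the graph by degrees, and then to apply Mader's theorem~\cite{Mader72} that a graph of large average degree has a highly connected subgraph. With Stiebitz's theorem and the bound of Bernshteyn and Kostochka~\cite{BK}, it gives roughly $19(s+t)/6$. The conjectured value is easily seen to be correct for $t=1$, and it is correct for $t=2$ by Thomassen's theorem on non-separating cycles~\cite{Thomassen81}. Zhou, Yan and Gao~\cite{ZYG} give a recent account of this area and list the conjecture as open.

Our first result (Theorem~\ref{explicit}) is an explicit counterexample with $s=t=389$. We then show (Theorem~\ref{sqrt}) that
\[
f(s,t)\ \ge\ s+t+c\sqrt{t}
\]
for an absolute constant $c>0$, whenever $t$ is large and $t\le s\le 5t/4$. Nor is the failure confined to the vicinity of the diagonal. For every fixed $\rho$ we have $f(s,t)\ge s+t+c_\rho t^{1/4}$ whenever $t$ is large and $t\le s\le\rho t$ (Theorem~\ref{ratio}).

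The idea is that connectivity in an undirected graph can imitate outdegree in a directed one. Stiebitz's proof relies on the symmetry of adjacency. However, the relation ``$v$ lies in a small cut that separates $u$ from most of the graph'' is not symmetric, and we show that it can be made to follow any regular tournament. Tournaments can be hard to split: Steiner~\cite{Steiner}, answering a question of Alon~\cite{Alon}, found tournaments in which halving the vertex set lowers the minimum outdegree to half of its value minus a logarithmic term. For recent work on this deficit, whose order is a square root, see~\cite{ChenWang,Deficit}. We need weighted forms of these facts, and we prove them here.

Finally, Stiebitz and Alon (see~\cite{Alon}) asked whether every digraph of large enough minimum outdegree splits into two parts of minimum outdegree $s$. We do not settle this, but we show that minimum outdegree $3s-3$ is not enough (Proposition~\ref{digraph}).

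\section{Terminology}

Graphs are finite and simple. The subgraph of $G$ induced by $S$ is $G[S]$. A graph is {\em $k$-connected} if it has more than $k$ vertices and remains connected whenever fewer than $k$ vertices are deleted. The largest such $k$ is its {\em connectivity} $\kappa(G)$. We repeatedly use the following fact. If $F$ is a $k$-connected subgraph of $G$ and $|Z|<k$, then $F$ meets exactly one component of $G-Z$.

A tournament on $n=2d+1$ vertices is {\em regular} if all its outdegrees, and hence all its indegrees, equal $d$. We write $N^+(i)$ and $N^-(i)$ for the sets of outneighbors and inneighbors of $i$, and $N^+[i]=N^+(i)\cup\{i\}$.

Throughout, $T$ is a regular tournament on $n=2d+1\ge 3$ vertices, $m$ is a positive integer, and
\[
w=(d+1)m=\frac{(n+1)m}{2}.
\]
A {\em weighting} of $T$ is a map $x:V(T)\to\{0,1,\ldots,m\}$. We write $x(I)=\sum_{i\in I}x_i$ and $|x|=x(V(T))$. For $x\neq0$ we define
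\[
\mu(x)=\min\{x(N^+[i]) : x_i>0\}.
\]
Note that $\mu(x)\le w$.

\section{Partitions of $(2k+1)$-Connected Graphs}

Let $M$ be a graph with a distinguished set $Y$ of $m$ vertices, called {\em hubs}, and with $r$ distinguished subsets of $V(M)\setminus Y$, called {\em ports}. Each port has $dm$ vertices, and ports may overlap. A vertex $v$ is an {\em anchor} for the port $P$ if it is adjacent to every vertex of $(Y\cup P)\setminus\{v\}$. We call $M$ a {\em cell} if for every set $Z$ of fewer than $w$ vertices, $M-Z$ is non-empty and each of its components contains an anchor of $M$.

Given a cell $M$, construct the graph $G(T,M)$ as follows:
\begin{enumerate}
\item Take disjoint copies $M_i$ of $M$, one for each $i\in V(T)$. Let $Y_i$ be the set of hubs of $M_i$.
\item For each $i$ and each port $P$ of $M_i$, add a perfect matching between $P$ and $\bigcup_{j\in N^+(i)}Y_j$. An edge that occurs in several matchings is added once.
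\end{enumerate}
The matchings are arbitrary. Put $D_i=\bigcup_{j\in N^+[i]}Y_j$. This set has $w$ vertices, and it separates $M_i-Y_i$ from the rest of the graph.

\begin{lemma}\label{connected}
$G(T,M)$ is $w$-connected.
\end{lemma}

\begin{proof}
The graph has more than $w$ vertices. Suppose that its vertex set is partitioned into $A,B,Z$, where $|Z|<w$, the sets $A,B$ are non-empty, and no edge joins $A$ to $B$.

Every cell meets $A\cup B$, so there are two distinct cells of which one meets $A$ and the other meets $B$. A cell that meets $A$ has an anchor in $A$, and similarly for $B$. We may therefore choose in each $M_i$ an anchor $v_i\notin Z$, for some port $P_i$, so that both $I=\{i:v_i\in A\}$ and $J=\{i:v_i\in B\}$ are non-empty. We may assume $|J|\le d$. Fix $j\in J$.

If $y\in D_i$, then there is a path from $v_i$ to $y$ whose only possible inner vertex is the partner of $y$ in the matching of $P_i$. Every hub lies in $d+1$ of the sets $D_i$, and so in one with $i\in I$. Hence for every $y\in D_j$ there is a walk from $v_j\in B$ through $y$ to some $v_i\in A$. This walk meets $Z$, and it does so in $y$ or in a partner of $y$. Partners are not hubs, and only one port of each cell is in use, so different hubs $y$ yield different vertices of $Z$. Therefore $|Z|\ge|D_j|=w$, a contradiction.
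\end{proof}

\begin{lemma}\label{transfer}
Let $\ell\ge rd+m$, and let $F$ be an $\ell$-connected subgraph of $G(T,M)$ that is not contained in a single cell. Put $x_i=|V(F)\cap Y_i|$. Then:
\begin{enumerate}
\item if $F$ meets $M_i$, then it meets $M_i-Y_i$;
\item $x\neq0$ and $\mu(x)\ge\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
A hub of $M_i$ has at most $m-1$ neighbors in $Y_i$. Its other neighbors outside $M_i-Y_i$ lie in the $d$ cells $M_j$ with $j\in N^-(i)$, at most $r$ in each. The total is less than $\ell$, while $F$ has minimum degree at least $\ell$. This proves (1).

Suppose that $F$ meets $M_i$. It also meets some other cell $M_j$, so by (1) it meets both $M_i-Y_i$ and $M_j-Y_j$. These sets are disjoint from $D_i$ and are separated by it. Therefore $x(N^+[i])=|V(F)\cap D_i|\ge\ell$, which proves (2).
\end{proof}

To use Lemma~\ref{transfer} we need cells whose degrees are about $w>2k$, but which have no $k$-connected subgraph. Mader~\cite{Mader79} obtained dense graphs with no highly connected subgraph by joining many cliques to one independent set. We use two levels of that construction.

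\begin{lemma}\label{cell}
If $w\ge2(k-1)$ and $3w+m\le7(k-1)$, then there is a cell with $9$ ports that has no $k$-connected subgraph.
\end{lemma}

\begin{proof}
For $a,b\in\{1,2,3\}$ take disjoint sets $Y,Q_{ab},R_a,C_b$ with
\[
|Y|=m,\qquad |Q_{ab}|=k-1,\qquad |R_a|=k-1-m,\qquad |C_b|=w-2(k-1).
\]
By the assumptions these sizes are non-negative, and $Z_0=Y\cup C_1\cup C_2\cup C_3$ has at most $k-1$ vertices. Make each $Q_{ab}$ a clique and join it completely to $Y\cup R_a\cup C_b$. There are no other edges. The ports are the nine sets $Q_{ab}\cup R_a\cup C_b$, each of size $w-m=dm$.

Every vertex of every $Q_{ab}$ is an anchor. Every other vertex is adjacent to at least $3(k-1)\ge w$ of these anchors. So the graph is a cell.

Suppose that $F$ is a $k$-connected subgraph. Since $|Z_0|<k$, there is an $a$ such that $F$ lies in $Z_0\cup R_a\cup Q_{a1}\cup Q_{a2}\cup Q_{a3}$. In the graph induced by this set, the $k-1$ vertices of $Y\cup R_a$ separate the three sets $Q_{ab}\cup C_b$ from one another. So $F$ lies in $Q_{ab}\cup Y\cup R_a\cup C_b$ for some $b$. Deleting from this set the $k-1$ vertices of $Q_{ab}$ leaves an independent set, so $F$ has only one vertex outside $Q_{ab}$. Thus $F$ has at most $k$ vertices, a contradiction.
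\end{proof}

Let $T_1$ be the cyclic triangle. Let $T_q$ consist of three copies of $T_{q-1}$, indexed modulo $3$, with all arcs from each copy to the next. This is a regular tournament on $3^q$ vertices, and its value of $w$ is $w_q=(3^q+1)m/2$. The following lemma adapts the example of Steiner~\cite{Steiner} to weightings.

\begin{lemma}\label{triangles}
Let $m$ be odd. If $x$ is a weighting of $T_q$ with $0<|x|<3^qm/2$, then $\mu(x)\le b_q$, where $b_q=(w_q-q+1)/2$.
\end{lemma}

\begin{proof}
For $q=1$ we have $b_1=m$. If some weight is zero, then a vertex of positive weight is followed by one of zero weight, and $\mu(x)\le m$. Otherwise, by averaging, $\mu(x)\le 2|x|/3<m$.

Let $q\ge2$, and write $3^{q-1}m=2g+1$. Then $g\ge 1$, $b_q=b_{q-1}+g$ and $|x|\le3g+1$. Every non-zero weighting $z$ of $T_{q-1}$ satisfies
\begin{equation}\label{excess}
\mu(z)\le b_{q-1}+\max(0,|z|-g).
\end{equation}
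Indeed, if $|z|>g$, lower the weights until their total is $g$, apply the induction hypothesis, and restore them.

Let $X_1,X_2,X_3$ be the total weights of the three copies. If one of them is zero, then a copy of positive weight is followed by one of zero weight, so $\mu(x)\le w_{q-1}$. This suffices, because
\[
2(b_q-w_{q-1})=\tfrac12(3^{q-1}-1)m-(q-1)\ge0 .
\]
Otherwise \eqref{excess} gives, for each $a$,
\[
\mu(x)\le b_{q-1}+\max(0,X_a-g)+X_{a+1}.
\]
Any two of the copies are consecutive. So if two of the $X_a$ are at most $g$, then $\mu(x)\le b_{q-1}+g$. If not, we may assume $X_2,X_3\ge g+1$, and then
\[
\mu(x)\le b_{q-1}+X_3-g+X_1=b_{q-1}+|x|-X_2-g\le b_{q-1}+g. \qedhere
\]
\end{proof}

\begin{theorem}\label{explicit}
There is a $779$-connected graph in which every two $389$-connected subgraphs have a common vertex. In particular, $f(s,t)>s+t+1$ for $s=t=389$.
\end{theorem}

\begin{proof}
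Take $T=T_4$, $m=19$ and $k=389$. Then $n=81$, $d=40$ and $w=779$. Since $779\ge2\cdot388$ and $3\cdot779+19\le7\cdot388$, Lemma~\ref{cell} provides a cell $M$ with $9$ ports and no $k$-connected subgraph. By Lemma~\ref{connected}, $G(T,M)$ is $779$-connected.

Let $F$ be a $389$-connected subgraph. It is not contained in a cell, and $9d+m=379\le389$. By Lemma~\ref{transfer} its weighting $x$ is non-zero and $\mu(x)\ge389$. On the other hand $b_4=(779-3)/2=388$, so Lemma~\ref{triangles} gives $|x|\ge 81\cdot19/2$. Thus $F$ contains at least $770$ of the $1539$ hubs, and any two such subgraphs meet.
\end{proof}

\begin{remark}
The graph has $81\cdot4627$ vertices. We have not tried to minimize either this number or $k$. There is no conflict with Stiebitz's theorem, since each cell by itself has minimum degree $778$.
\end{remark}

\section{The Case $s\le 5t/4$ and Random Tournaments}\label{random}

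For a weighting $x$ of a regular tournament $T$, put $u_i=x(N^+(i))-x(N^-(i))$. Then
\begin{equation}\label{skew}
x(N^+[i])=\frac{|x|+x_i+u_i}{2},\qquad \sum_i x_iu_i=0,
\end{equation}
where the second identity holds because each arc $ij$ contributes $x_ix_j-x_jx_i$. If $x\neq0$, then some $i$ has $x_i>0$ and $u_i\le0$, so
\begin{equation}\label{average}
\mu(x)\le\frac{|x|+m}{2}.
\end{equation}

A constant weighting $x$ with $0<x_i<m$ satisfies $\mu(x)+\mu(m-x)=w$. We show that in a suitable tournament, only nearly constant weightings come close to this value. We use two classical results. A Steiner triple system on $n$ points exists whenever $n\equiv1\pmod 6$~\cite{Kirkman}. A sum of $N$ non-zero integers with independent uniform signs takes any given value with probability at most $2^{-N}\binom{N}{\lfloor N/2\rfloor}\le N^{-1/2}$~\cite{Erdos}.

\begin{lemma}\label{discrepancy}
For every $m$ and every $\varepsilon\in(0,1)$ there is a $\gamma>0$ such that, for all large $n\equiv1\pmod6$, some regular tournament on $n$ vertices has the following property. If $x$ and $y=m-x$ are non-zero weightings with
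\[
\mu(x)+\mu(y)\ge w-\gamma\sqrt n,
\]
then $x$ takes some value $j$ on more than $(1-\varepsilon)n$ vertices, and
\begin{equation}\label{pinned}
\mu(x)\le\Big(\frac jm+\varepsilon\Big)w+m,\qquad \mu(y)\le\Big(1-\frac jm+\varepsilon\Big)w+m.
\end{equation}
\end{lemma}

\begin{proof}
Take a Steiner triple system on $n$ points, and give each triple one of its two cyclic orientations, independently and uniformly. The result is a regular tournament. Call a weighting {\em spread} if it takes no value on more than $(1-\varepsilon)n$ vertices, and fix a spread weighting $x$.

Say that the pair $\{a,b\}$ is {\em opposite} $i$ if $\{i,a,b\}$ is a triple, and that it is {\em unequal} if $x_a\ne x_b$. Then $u_i$ is the sum of $\pm(x_a-x_b)$ over the pairs opposite $i$, with signs given by the orientations. There are at least $\varepsilon n^2/2$ unequal pairs. Each is opposite exactly one vertex, and fewer than $n/2$ pairs are opposite any one vertex. So at least $\varepsilon n/2$ vertices are opposite at least $\varepsilon n/4$ unequal pairs. Let $I$ consist of $\lfloor\varepsilon n/8\rfloor$ of these vertices. For large $n$ we have $|I|\ge\varepsilon n/9$.

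The pairs opposite a vertex are disjoint. Hence each $i\in I$ is opposite at least $\varepsilon n/8$ unequal pairs that avoid $I$. Reserve the corresponding triples for $i$, and note that they contain no other vertex of $I$. Condition on the orientations of all unreserved triples. The integers $u_i$, $i\in I$, are now independent, and for fixed $\eta>0$ and large $n$,
\[
\Pr\big(|u_i|\le\eta\sqrt n\big)\le\frac{2\eta\sqrt n+1}{\sqrt{\varepsilon n/8}}\le \frac{9\eta}{\sqrt\varepsilon}=:p.
\]
Choose $\eta$ so small that $(4p)^{\varepsilon/18}<1/(m+1)$. The probability that $|u_i|\le\eta\sqrt n$ for at least half of the $i\in I$ is then at most $2^{|I|}p^{|I|/2}<(m+1)^{-n}$. There are $(m+1)^n$ weightings, so we may fix a tournament in which every spread weighting satisfies
\begin{equation}\label{lone}
\sum_i|u_i|\ge\frac{\varepsilon\eta}{18}\,n^{3/2}.
\end{equation}

Let $x$ be spread and $y=m-x$. By regularity, replacing $x$ by $y$ replaces $u$ by $-u$. So $\sum x_iu_i=\sum y_iu_i=0$, and the numbers
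\[
\sigma=-\min\{u_i:x_i>0\},\qquad \tau=\max\{u_i:y_i>0\}
\]
are non-negative. In each of these two vanishing sums the positive and the negative terms balance, so
\[
m\sum_i|u_i|=\sum_ix_i|u_i|+\sum_iy_i|u_i|\le2\sigma|x|+2\tau|y|\le2mn(\sigma+\tau).
\]
By \eqref{lone}, $\sigma+\tau\ge\varepsilon\eta\sqrt n/36$. Now \eqref{skew} gives
\[
\mu(x)+\mu(y)\le\frac{|x|+m-\sigma}{2}+\frac{|y|+m-\tau}{2}=w+\frac{m-\sigma-\tau}{2}<w-\gamma\sqrt n
\]
for $\gamma=\varepsilon\eta/100$ and large $n$.

Thus a weighting $x$ as in the statement is not spread, and it takes some value $j$ on more than $(1-\varepsilon)n$ vertices. Then $|x|\le(j+\varepsilon m)n$ and $|y|\le(m-j+\varepsilon m)n$, and \eqref{pinned} follows from \eqref{average}.
\end{proof}

To rule out the nearly constant weightings, we choose $m$ according to $s$ and $t$. Fix $\rho\ge1$, let $t\le s\le\rho t$, and put $\varphi=s/(s+t)$. Let $m$ be the least integer such that
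\begin{equation}\label{choice}
m\ge10(\rho+1)\qquad\text{and}\qquad \Big|\varphi-\frac jm\Big|\ge\frac1{4m}\quad\text{for all } j\in\mathbb Z .
\end{equation}
The second condition says that the fractional part of $m(1-\varphi)$ lies in $[\frac14,\frac34]$. As $m$ grows, $m(1-\varphi)$ advances in steps between $1/(\rho+1)$ and $1/2$. So $m$ exists and is bounded in terms of $\rho$. We always apply Lemma~\ref{discrepancy} with this $m$ and with $\varepsilon=1/(10m)$. Only finitely many values of $m$ occur for a given $\rho$, so the asymptotic estimates below, taken as $t\to\infty$, are uniform in $s$.

\begin{theorem}\label{sqrt}
There is a $c>0$ such that $f(s,t)\ge s+t+c\sqrt t$ for all large $t$ and all $s$ with $t\le s\le5t/4$.
\end{theorem}

\begin{proof}
Take $\rho=5/4$, so that $m\ge23$. Let $n\equiv1\pmod6$ be the largest integer for which $w-\gamma\sqrt n\le s+t$. Raising $n$ by $6$ raises $w$ by $3m$, so $n=\Theta(t)$ and
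\[
s+t+\gamma\sqrt n-3m\le w\le s+t+\gamma\sqrt n .
\]
For large $t$ it follows that $2t\le w\le(9/4+o(1))t$. Hence $3w+m\le7(t-1)$, and $9d+m\le 9w/23+m\le t$. Let $T$ be given by Lemma~\ref{discrepancy}, and $M$ by Lemma~\ref{cell} with $k=t$. The graph $G(T,M)$ is $w$-connected, so it suffices to show that it has no $(s,t)$-partition.

Suppose that it has one. Both parts are $t$-connected, so neither lies in a single cell. By Lemma~\ref{transfer}, their weightings $x$ and $y=m-x$ are non-zero, with $\mu(x)\ge s$ and $\mu(y)\ge t$. Since $s+t\ge w-\gamma\sqrt n$, the inequalities \eqref{pinned} hold for some $j$. Dividing them by $s+t$ gives $|\varphi-j/m|\le\varepsilon+o(1)$, contrary to \eqref{choice}.
\end{proof}

\section{Partitions of Digraphs}

Let $F(s,t)$ be the least integer, or $\infty$ if there is none, such that every digraph of minimum outdegree at least $F(s,t)$ splits into two non-empty parts of minimum outdegree at least $s$ and $t$. Christoph, Petrova and Steiner~\cite{CPS} showed that if $F(2,2)$ is finite, then $F(s,t)=O(s+t)$. Tournaments by themselves improve on the bound $F(s,s)\ge2s+1$ only by a lower order term. The same tournaments give more when their outneighborhoods are replaced by circuits of majority gates.

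\begin{proposition}\label{digraph}
$F(s,s)\ge3s-2$ for every $s\ge2$.
\end{proposition}

\begin{proof}
Let $q=3(s-1)$ and $T=T_q$. For $i\in V(T)$, let $\mathcal F_i$ be the family of subsets of $N^+(i)$ with at least $(d+q)/2$ elements. It is non-empty since $d\ge q$, and any two of its members share at least $q$ vertices.

Build a digraph from $V(T)$, without the arcs of $T$, by adding a set $W(i,\mathcal E)$ of $q$ new vertices for every $i$ and every non-empty $\mathcal E\subseteq\mathcal F_i$. The arcs are as follows:
\begin{itemize}
\item If $|\mathcal E|\le2$, each vertex of $W(i,\mathcal E)$ points to $q$ vertices of $\bigcap\mathcal E$.
\item If $|\mathcal E|\ge3$, choose distinct $E_1,E_2,E_3\in\mathcal E$. Each vertex of $W(i,\mathcal E)$ points to $s-1$ vertices in each of the three sets $W(i,\mathcal E\setminus\{E_a\})$.
\item The vertex $i$ points to all of $W(i,\mathcal F_i)$.
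\end{itemize}
Every outdegree is $q$. Suppose that $(A,B)$ is a partition in which each vertex has at least $s$ outneighbors in its own part, and that $A$ contains more than half of $V(T)$.

If some member of $\mathcal E$ lies in $A$, then $W(i,\mathcal E)\subseteq A$. This is clear for $|\mathcal E|\le2$. For larger $\mathcal E$, that member belongs to at least two of the families $\mathcal E\setminus\{E_a\}$, so by induction each vertex of $W(i,\mathcal E)$ has at most $s-1$ outneighbors in $B$.

If $B$ meets $V(T)$, then Lemma~\ref{triangles} with $m=1$ gives an $i\in B\cap V(T)$ with $|B\cap N^+(i)|\le(d-q)/2$. Then $A\cap N^+(i)\in\mathcal F_i$, so $W(i,\mathcal F_i)\subseteq A$, and $i$ has no outneighbor in $B$. Therefore $V(T)\subseteq A$. But then every $W(i,\mathcal E)$ lies in $A$, and $B$ is empty.
\end{proof}

\section{The General Case}

When $s$ is much larger than $t$, Mader's theorem gives a $t$-connected subgraph inside every cell, and the proof of Theorem~\ref{sqrt} breaks down. We turn instead to complementary graphs. This is suggested by the dense examples of Ban and Linial~\cite{BanLinial}, whose complements are disconnected and in which the requirements on the parts nearly determine their sizes.

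Fix $\rho$, choose $m$ and $\varepsilon$ as in Section~\ref{random}, and let $T$ and $\gamma$ be given by Lemma~\ref{discrepancy}. The complete graph $K_w$ is a cell, with any $m$ vertices as hubs and the remaining ones as its only port. Put $H=G(T,K_w)$. This graph has $h=nw$ vertices, it is $w$-connected, and its degrees are less than $2w$.

\begin{lemma}\label{sizes}
For large $n$, every partition $(A,B)$ of $V(H)$ with $\big||A|/h-\varphi\big|\le1/(100m)$ satisfies
\[
\kappa(H[A])+\kappa(H[B])<w-\gamma\sqrt n .
\]
\end{lemma}

\begin{proof}
Write $\alpha=\kappa(H[A])$ and $\beta=\kappa(H[B])$, and suppose that $\alpha+\beta\ge w-\gamma\sqrt n$. Let $x_i=|A\cap Y_i|$ and $y=m-x$. By \eqref{choice}, both $\varphi$ and $1-\varphi$ are at least $10/m$. So each part has at least $9h/m$ vertices, and neither lies in a single cell.

A vertex that is not a hub has only one neighbor outside its cell. Hence, by Lemma~\ref{transfer}(1), if $\alpha\ge d+m$ then $A$ has at least $\alpha$ vertices in every cell that it meets. The same holds for $B$ and $\beta$.

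Suppose first that $\alpha<d+m$. Then $\beta\ge(1-1/m-o(1))w\ge d+m$. Lemma~\ref{transfer} and \eqref{average} give $|y|\ge2\beta-m$, so $B$ meets at least $(1-1/m-o(1))n$ cells. Therefore $|B|\ge(1-2/m-o(1))h$, contradicting $|A|\ge9h/m$. So $\alpha\ge d+m$, and by symmetry $\beta\ge d+m$.

Now Lemma~\ref{transfer} gives $\mu(x)\ge\alpha$ and $\mu(y)\ge\beta$. Let $j$ be as in Lemma~\ref{discrepancy}. By \eqref{pinned},
\[
\alpha\ge w-\gamma\sqrt n-\mu(y)\ge\Big(\frac jm-\varepsilon-o(1)\Big)w .
\]
If $j>0$, then $A$ meets more than $(1-\varepsilon)n$ cells, and so $|A|/h\ge j/m-2\varepsilon-o(1)$. For $j=0$ this is trivial. Symmetrically, $|B|/h\ge1-j/m-2\varepsilon-o(1)$. It follows that
\[
\Big|\varphi-\frac jm\Big|\le\frac1{5m}+\frac1{100m}+o(1),
\]
contrary to \eqref{choice}.
\end{proof}

\begin{theorem}\label{ratio}
For every $\rho\ge1$ there is a $c_\rho>0$ such that $f(s,t)\ge s+t+c_\rho t^{1/4}$ for all large $t$ and all $s$ with $t\le s\le\rho t$.
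\end{theorem}

\begin{proof}
For a non-empty graph $F$ put $\nu(F)=|V(F)|-\kappa(F)$, and put $\nu(F)=0$ if $F$ has no vertices. If $F$ is complete, then $\nu(F)=1$. Otherwise $\nu(F)$ is the largest order of a complete bipartite subgraph, with both sides non-empty, in the complement of $F$. Consequently $\nu$ does not increase on passing to induced subgraphs, and its value on a complete join of graphs is the largest of its values on these graphs.

Let $n\equiv1\pmod6$ be the largest integer with $h+w=(n+1)^2m/2\le s+t$. Then $n=\Theta(\sqrt t)$, $w=\Theta(n)$ and $h=s+t+O(n)$. Put
\[
L=\lfloor\gamma\sqrt n\rfloor,\qquad p=s+t+L-h-w,
\]
so that $0\le p=O(n)$. Let $G$ be the complete join of $K_p$ and two copies $H_1,H_2$ of $H$. Then $\nu(G)\le h-w$, so
\[
\kappa(G)\ge 2h+p-(h-w)=s+t+L .
\]
Since $L=\Theta(t^{1/4})$, it suffices to show that $G$ has no $(s,t)$-partition.

Suppose that $(A,B)$ is one. Put $a=|A|-s$ and $b=|B|-t$, so that $a+b=h-w+L$. Let $A_i=A\cap V(H_i)$ and $B_i=B\cap V(H_i)$. By the monotonicity of $\nu$,
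\begin{equation}\label{defect}
\nu(G[A_i])\le a,\qquad \nu(G[B_i])\le b\qquad(i=1,2).
\end{equation}
Every subgraph of $H$ has connectivity less than $2w$, so $|A_i|\le a+2w$ and $|B_i|\le b+2w$. As $|A_i|+|B_i|=h=a+b+O(n)$, we get $|A_i|=a+O(n)$ for $i=1,2$. Hence $s+a=|A|=2a+O(n)$. It follows that $|A_1|=s+O(n)$, and so $|A_1|/h=\varphi+o(1)$. On the other hand, \eqref{defect} gives
\[
\kappa(G[A_1])+\kappa(G[B_1])\ge h-a-b=w-L\ge w-\gamma\sqrt n .
\]
This contradicts Lemma~\ref{sizes}.
\end{proof}

Our constructions need $t$ to be large, and they leave open whether $f(s,3)=s+4$. They also leave open the leading constant of $f$. In Lemma~\ref{transfer} each hub must lie in fewer than $\ell$ of the cuts $D_i$, and for set systems of this kind one expects a discrepancy of order at most $\sqrt\ell$. The digraphs of Proposition~\ref{digraph} escape this limit by using very large indegrees, which our reduction cannot imitate. This suggests that Theorem~\ref{sqrt} has the right error term.

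\begin{conjecture}
There is a constant $C$ such that $f(s,t)\le s+t+C\sqrt{s+t}$ for all $s,t\ge1$.
\end{conjecture}

\end{document}
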